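\documentclass[a4paper,10pt,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact bound on the transport anomaly at the ordering transition of adatoms on graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the temperature derivative of the Kubo conductivity of graphene with ordering adatoms is bounded by a constant times their specific heat. The bound holds at any coupling, doping and bounded static disorder, for any nonzero level broadening. It excludes the dominant $(T_c-T)^{2\beta}$ cusp predicted for the Kekul\'e transition. At weak coupling we prove a two-sided bound near charge neutrality, and use scaling theory to find the amplitude of the anomaly at all dopings.
\end{abstract}

\maketitle

Atoms adsorbed on graphene interact through its conduction electrons. For adatoms at hexagon centers this RKKY coupling favors occupation of a single Kekul\'e sublattice, so a dilute adlayer acts as a three-state Potts ferromagnet and orders at a temperature $T_c$ \cite{Kekule}. Other adsorption sites give related transitions \cite{Other}, and Kekul\'e order induced by dilute lithium has been observed \cite{Qu}.

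Kopylov, Cheianov, Altshuler and Fal'ko \cite{KCAF} calculated the resistivity $\rho$ near this transition. They included the average order parameter in the spectrum and treated its fluctuations in the Born approximation. They found a cusp-shaped minimum, with $\rho$ rising as $(T-T_c)^{1-\alpha}$ above $T_c$ and, because a gap opens, as $(T_c-T)^{2\beta}$ below it. Here $\alpha$ and $\beta$ are the specific-heat and order-parameter exponents. These two powers have long competed in the theory of magnetic metals. Fisher and Langer \cite{FL} related $d\rho/dT$ to the specific heat, and Refs.~\cite{RG,AHB} extended that relation below $T_c$. Those arguments rest on lowest-order scattering theory and scaling. Work beyond the Boltzmann equation has instead found stronger anomalies \cite{Timm}, most recently $|T-T_c|^{2\beta}$ \cite{Maslov}.

Here we decide between the two powers for the Kubo conductivity $\sigma$, using neither perturbation theory nor scaling. For any level broadening $\Gamma>0$ we prove
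\begin{equation}
|\sigma(T)-\sigma(T')|\le K\,|E(T)-E(T')|,
\label{main}
\end{equation}
where $E$ is the Potts energy per unit area. The constant $K$ is independent of the temperatures, the sample size and the adatom positions. A term $(T_c-T)^{2\beta}$ is therefore impossible whenever it would dominate the energy singularity. With the exponents $\alpha=1/3$, $\beta=1/9$ of Ref.~\cite{KCAF}, the anomaly is at most $|T-T_c|^{2/3}$, rather than $(T_c-T)^{2/9}$. We know of no earlier nonperturbative form of the Fisher--Langer relation.

We then find what replaces the cusp at weak coupling. Near neutrality we prove that $\rho(T)$ decreases strictly through $T_c$. At general doping we add the standard short-distance scaling form of the correlator and obtain the amplitude of the anomaly in closed form. It changes sign with doping, and at high doping $\rho(T)$ increases through $T_c$.

We set $\hbar=v=k_B=1$ and use the Hamiltonian of Refs.~\cite{Kekule,KCAF},
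\begin{equation}
H={\bf p}\cdot{\bf\Sigma}+U+V,\quad
V=V_0\sum_j\chi_j({\bf r})\,\Sigma_z\,{\bf u}_j\cdot{\bf\Lambda}.
\label{ham}
\end{equation}
The sublattice and valley matrices $\Sigma$ and $\Lambda$ are two commuting sets of Pauli matrices. The unit vector ${\bf u}_j$ has polar angle $2\pi m_j/3$, where $m_j=0,\pm1$ is the color of adatom $j$. The contact potential is regularized by the indicators $\chi_j$ of disjoint discs of radius $r_0$. Thus $V_0=\lambda a/\pi r_0^2$, with coupling $\lambda>0$ and lattice constant $a$. The scalar potential $U$ is bounded, independent of the colors, and otherwise arbitrary. It includes intravalley scattering by the adatoms.

At fixed Fermi energy $\varepsilon$, the Kubo--Greenwood conductivity, summed over spin and averaged over direction, is
\begin{equation}
\sigma=\frac{e^2\Gamma^2}{\pi S}\sum_{\mu=x,y}
\big\langle{\rm Tr}\,\Sigma_\mu RR^\dagger\Sigma_\mu RR^\dagger\big\rangle ,
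\label{kubo}
\end{equation}
where $R=(z-H)^{-1}$ and $z=\varepsilon+i\Gamma$. The $N$ adatoms occupy an area $S$ of an infinite sheet \cite{Trace}. Elastic scattering is included exactly. We hold $\Gamma$ fixed and neglect Fermi smearing, so $T$ enters only through the Gibbs average $\langle\dots\rangle$ over colors.

The Potts Hamiltonian is $-\sum_{j<l}J_{jl}{\bf u}_j\cdot{\bf u}_l$, with $J_{jl}=J/r_{jl}^s$, $J>0$ and $s>2$. The RKKY model has $s=3$, while large $s$ gives short-range critical behavior. We define
\begin{equation}
G_{jl}=\langle{\bf u}_j\cdot{\bf u}_l\rangle,\qquad
D_{jl}=-dG_{jl}/dT .
\nonumber
\end{equation}
Note that $G$ is the full correlator, with no disconnected part subtracted. The specific heat is $dE/dT=S^{-1}\sum_{j<l}J_{jl}D_{jl}$.

The first step is to show that $D_{jl}$ controls every observable. Let $F$ be a real function of the colors. Let $w_{jl}$ bound its mixed differences in adatoms $j$ and $l$,
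\begin{multline}
|F(m_j,m_l)-F(m_j',m_l)\\
-F(m_j,m_l')+F(m_j',m_l')|\le w_{jl},
\nonumber
\end{multline}
for all values of these and the remaining colors. We claim that $D_{jl}\ge0$ and
\begin{equation}
\left|\frac{d\langle F\rangle}{dT}\right|\le\frac13\sum_{j<l}w_{jl}D_{jl}.
\label{lemma}
\end{equation}
The constant is optimal, since $F={\bf u}_1\cdot{\bf u}_2$ gives equality.

To prove this we use three standard facts about the random-cluster representation \cite{FK,Grimmett}.
(i) Open each bond between equal colors independently with probability $p_{jl}=1-\exp(-3J_{jl}/2T)$. Given the set $\omega$ of open bonds, its connected clusters then have independent, uniformly distributed colors.
(ii) Consequently $G_{jl}=P(j\leftrightarrow l)$, the probability that $j$ and $l$ are connected.
(iii) If a function of $\omega$ never decreases when a bond is opened, its average is nondecreasing in every $p_{jl}$, and hence on cooling. In particular, $D_{jl}\ge0$.

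Let $f(\omega)$ be the average of $F$ over the cluster colors. Opening a bond changes $f$ only if it joins two clusters, say $A$ and $B$. Fix the colors of all other clusters, and write $F_{mm'}$ for the value of $F$ when $A$ has color $m$ and $B$ has color $m'$. The change is
\begin{multline}
\frac13\sum_mF_{mm}-\frac19\sum_{m,m'}F_{mm'}\\
=\frac19\sum_{m<m'}(F_{mm}-F_{m'm}-F_{mm'}+F_{m'm'}).
\nonumber
\end{multline}
Recoloring $A$ and $B$ one adatom at a time expresses each of the three brackets as a sum of mixed differences, one for each $j\in A$, $l\in B$. Hence $f$ changes by at most $\frac13\sum_{j\in A,\,l\in B}w_{jl}$. This is exactly the increase of
\begin{equation}
X(\omega)=\frac13\sum_{j<l}w_{jl}\,{\bf1}(j\leftrightarrow l).
\nonumber
\end{equation}
Both $X+f$ and $X-f$ therefore satisfy (iii), which proves Eq.~(\ref{lemma}). Dominating an observable by a monotone one is a device familiar from Newman's covariance inequality \cite{Newman}.

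The second step is to bound the mixed differences of the trace in Eq.~(\ref{kubo}). Interpolate ${\bf u}_j$ and ${\bf u}_l$ linearly between their two values, which preserves $\|V\|\le V_0$. The mixed difference is the integral of a mixed derivative over the unit square. Differentiation with respect to the first parameter replaces one $R$ by $RW_jR$, where $W_j$ is supported on disc $j$ and $\|W_j\|\le\sqrt3V_0$. The mixed derivative is thus a sum of $2\times4\times5=40$ terms
\begin{equation}
{\rm Tr}\,W_j\,{\cal R}_n\,W_l\,{\cal R}_{6-n},\qquad 1\le n\le5,
\label{loops}
\end{equation}
where ${\cal R}_n$ is a product of $n$ factors $R$ or $R^\dagger$ and constant unitary matrices.

We estimate these by the Combes--Thomas method \cite{CT}. With $d({\bf r})=|{\bf r}-{\bf r}_j|$, put
\begin{equation}
R_\kappa=e^{-\kappa d}Re^{\kappa d}
=(z-H+i\kappa\,{\bf\Sigma}\cdot\nabla d)^{-1}.
\nonumber
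\end{equation}
Since $|\nabla d|=1$, we have $\|R_\kappa\|\le4/\Gamma$ for $0\le\kappa\le3\Gamma/4$. In terms of $R_0=(z-{\bf p}\cdot{\bf\Sigma})^{-1}$,
\begin{equation}
R_\kappa=R_0\,[1+(U+V-i\kappa\,{\bf\Sigma}\cdot\nabla d)R_\kappa].
\nonumber
\end{equation}
For the Schatten norms $\|O\|_k=({\rm Tr}|O|^k)^{1/k}$ this gives $\|e^{-\Gamma d/16}R_\kappa\|_6\le Q$, where
\begin{equation}
Q=4\Big(1+\frac{\|U\|+V_0}{\Gamma}\Big)\|e^{-\Gamma r/16}R_0\|_6 .
\nonumber
\end{equation}
The last norm is finite because $f_1({\bf r})f_2({\bf p})$ has finite $k$-norm whenever $f_1,f_2\in L^k$ and $2\le k<\infty$ \cite{Simon}. The same bounds hold for $R^\dagger$.

Now set $\kappa_i=\Gamma/2+(n-i)\Gamma/16$. Suppressing daggers and unitary matrices,
\begin{equation}
\chi_j{\cal R}_n\chi_l=\chi_je^{\kappa_0d}
\Big[\prod_{i=1}^ne^{-\Gamma d/16}R_{\kappa_i}\Big]e^{-\Gamma d/2}\chi_l .
\nonumber
\end{equation}
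Here $\kappa_0<\Gamma$, and $\kappa_i\le3\Gamma/4$ for $i\ge1$. H\"older's inequality yields
\begin{equation}
\|\chi_j{\cal R}_n\chi_l\|_{6/n}\le Q^n\exp[\Gamma(3r_0-r_{jl})/2].
\nonumber
\end{equation}
Combining this with the same estimate for $\chi_l{\cal R}_{6-n}\chi_j$, each term (\ref{loops}) has modulus at most $3V_0^2Q^6\exp[\Gamma(3r_0-r_{jl})]$. Equation (\ref{lemma}) then gives
\begin{equation}
\left|\frac{d\sigma}{dT}\right|\le CV_0^2\,{\cal D},\qquad
{\cal D}=\frac1S\sum_{j<l}e^{-\Gamma r_{jl}}D_{jl},
\label{bound}
\end{equation}
with $C=(40e^2/\pi)\Gamma^2Q^6\exp(3\Gamma r_0)$. So far we have used only $J_{jl}\ge0$. For power-law couplings, $e^{-\Gamma r_{jl}}\le(s/\Gamma)^sJ_{jl}/J$. Since every $D_{jl}$ is nonnegative,
\begin{equation}
\left|\frac{d\sigma}{dT}\right|\le K\frac{dE}{dT},\qquad
K=\frac{CV_0^2}{J}\Big(\frac s\Gamma\Big)^s .
\end{equation}
Integration proves Eq.~(\ref{main}).

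The bound survives averaging over positions and the limit $S\to\infty$. It also applies to a single ordered domain: global permutations of the colors are valley rotations of $H$, which leave the trace unchanged. If the specific heat stays finite, as expected for random positions when $\alpha<0$ \cite{Chayes}, then $\sigma(T)$ has bounded slope whatever the value of $\beta$.

The same argument controls perturbation theory uniformly through the transition. Let $\sigma_2$ be the term of order $V^2$ at $U=0$. Its mixed derivatives are the terms (\ref{loops}) with $R$ replaced by $R_0$. Make the six replacements one at a time, using $R-R_0=R(U+V)R_0$. Each difference obeys the previous estimate with an extra factor $4(\|U\|+V_0)/\Gamma$, so
\begin{equation}
\left|\frac{d(\sigma-\sigma_2)}{dT}\right|\le
24\,\frac{\|U\|+V_0}{\Gamma}\,CV_0^2\,{\cal D}.
\label{rem}
\end{equation}

We next calculate $\sigma_2$, in which $\Gamma$ represents the background scattering. Take $\varepsilon\ge0$ and write ${\bf\Delta}({\bf r})=V_0\sum_j\chi_j{\bf u}_j$. Substitute $RR^\dagger=(R^\dagger-R)/2i\Gamma$ in Eq.~(\ref{kubo}). At order $V^2$ the purely retarded and purely advanced terms are total momentum derivatives and vanish. What remains is
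\begin{equation}
\sigma_2=\frac{2e^2}{\pi S}\int_{\bf q}\langle|{\bf\Delta}_{\bf q}|^2\rangle I(q),
\qquad \int_{\bf q}=\int\frac{d^2q}{(2\pi)^2}.
\label{s2}
\end{equation}
To find $I$, let $\zeta=z^2$, $g=1/(p^2-\zeta)$ and $h=|g|^2={\rm Im}\,g/{\rm Im}\,\zeta$. A prime denotes evaluation at ${\bf p}'={\bf p}+{\bf q}$. The traces follow from $\sum_\mu\Sigma_\mu(\bar z+{\bf p}\cdot{\bf\Sigma})\Sigma_\mu=2\bar z$ and
\begin{multline}
(z+{\bf p}\cdot{\bf\Sigma})\Sigma_\mu(\bar z+{\bf p}\cdot{\bf\Sigma})
=(|z|^2-p^2)\Sigma_\mu\\
+2p_\mu({\bf p}\cdot{\bf\Sigma}+\varepsilon)
+2\Gamma({\bf p}\times{\bf e}_\mu)_z\Sigma_z .
\nonumber
\end{multline}
The vertex diagram and the two self-energy diagrams give
\begin{align}
I(q)&=\int_{\bf p}\big\{-{\cal N}hh'+4|z|^2h\,{\rm Re}[(q^2g'-1)g]\big\},\nonumber\\
{\cal N}&=2|z|^4+4({\bf p}\cdot{\bf p}')^2-2p^2p'^2-4\,{\bf p}\cdot{\bf p}'\,{\rm Re}\,\zeta\nonumber\\
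&=q^4+2q^2({\rm Re}\,\zeta-p^2-p'^2)+1/h+1/h'.\nonumber
\end{align}
Using $(p^2-{\rm Re}\,\zeta)h={\rm Re}\,g$ and $gh=(g^2-h)/(2i\,{\rm Im}\,\zeta)$, we obtain
\begin{align}
I(q)={}&-\frac1{2\pi}\Big(\frac{\vartheta}{\varepsilon\Gamma}+\frac1{|z|^2}\Big)+q^2\tilde Y(q),
\label{kernel}\\
\tilde Y(q)={}&-(q^2+4\Gamma^2)\int_{\bf p}hh'\nonumber\\
&+\frac1{2\varepsilon\Gamma}\,{\rm Im}\Big[(2+|z|^2\partial_\zeta)\int_{\bf p}gg'\Big],
\nonumber
\end{align}
where $\vartheta=\arctan(\varepsilon/\Gamma)$.

In real space the kernel is $k(r)=-\nabla^2Y(r)$ for $r>0$. The transforms of $g$ and $h$ are $g(r)=K_0(-izr)/2\pi$ and $h(r)={\rm Im}\,g(r)/2\varepsilon\Gamma$, where $K_n$ is the Macdonald function. With $\nabla^2h=-{\rm Re}\,g-h\,{\rm Re}\,\zeta$ we find
\begin{equation}
Y=2(\partial_rh)^2-2|z|^2h^2
+\frac{{\rm Im}[(1+|z|^2\partial_\zeta)g^2]}{2\varepsilon\Gamma}.
\label{Y}
\end{equation}
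For $\varepsilon\to0$ this becomes $Y=(x^2K_0^2+2xK_0K_1)/(2\pi\Gamma)^2$, with argument $x=\Gamma r$. Hence
\begin{equation}
k(r)=-\frac{x^2}{2\pi^2}\,[K_0^2(x)+K_1^2(x)]<0 .
\label{k0}
\end{equation}
As a check, $\int k\,d^2r=-1/\pi\Gamma^2$. This agrees with the value $\sigma=(2e^2/\pi^2)\Gamma^2/(\Gamma^2+\Delta^2)$ that Eq.~(\ref{kubo}) gives for a uniform gap.

The fixed sign in Eq.~(\ref{k0}) leads to a two-sided bound on the full conductivity. Suppose the sample is convex, has diameter larger than $L_0$, and has an adatom within $L_0/4$ of each of its points. Let
\begin{equation}
c_0(T)=\frac1S\sum_{j<l,\ r_{jl}\le L_0}J_{jl}D_{jl}
\nonumber
\end{equation}
be the part of the specific heat carried by short bonds. Fix $\Gamma$, $r_0$, $L_0$, $J$, $s$ and any interval $0<T_1\le T\le T_2$. If $|\varepsilon|+\|U\|+V_0$ is below a positive threshold, then
\begin{equation}
0<K_-V_0^2\,c_0(T)\le\frac{d\sigma}{dT}\le K_+V_0^2\,c_0(T).
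\label{two}
\end{equation}
The threshold and the constants $K_\pm$ are independent of $T$ and $S$.

To prove this, we must show that distant pairs cannot dominate the remainder (\ref{rem}). Take three adatoms $j,n,l$ and put $p=p_{jn}$. By (i), bond $jn$ is open with probability $p(1+2G_{jn})/3$. Also,
\begin{equation}
P(jn\ {\rm open},\ n\leftrightarrow l)
=p\,\langle\delta_{m_jm_n}{\bf u}_n\cdot{\bf u}_l\rangle=pZ/3,
\nonumber
\end{equation}
where $Z=G_{jl}+G_{nl}+P(j\leftrightarrow n\leftrightarrow l)$. The last equality follows by listing the five partitions of three adatoms into clusters. The probability that $jn$ is open or $n\leftrightarrow l$ is therefore $p(1+2G_{jn}-Z)/3+G_{nl}$, and by (iii) it cannot decrease on cooling. Since $-dZ/dT\ge D_{jl}$ and $0\le-dp/dT\le p/T$, differentiation gives
\begin{equation}
D_{jl}\le2D_{jn}+3D_{nl}/p_{jn}+3/T .
\label{tri}
\end{equation}

Let $M(L)$ be the sum of $D_{jl}$ over pairs with $r_{jl}\le L$. For $L\ge L_0$ and $L<r_{jl}\le3L/2$, choose $n$ within $L_0/4$ of the midpoint of $j$ and $l$. Then $r_{jn},r_{nl}\le L$ and $1/p_{jn}=O(L^s)$. Because the discs are disjoint, each shorter pair is used $O(L^2)$ times. Summing Eq.~(\ref{tri}) gives
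\begin{equation}
M(3L/2)\le{\rm const}\,(L/L_0)^{s+2}\,[M(L)+N/T].
\label{rec}
\end{equation}

The last term can be absorbed in $M(L)$. Indeed, (iii) makes all covariances of bond energies nonnegative, so $D_{jl}\ge J_{jl}T^{-2}\,{\rm Var}({\bf u}_j\cdot{\bf u}_l)$. This variance is bounded below: $\sum_lJ_{jl}$ is bounded, so each color of $j$ has conditional probability bounded below. Every adatom has a neighbor within $L_0$, and thus $M(L_0)\ge{\rm const}\,N$.

Iterating Eq.~(\ref{rec}) now gives $M((3/2)^iL_0)\le\exp({\rm const}\,i^2)M(L_0)$. This growth is slower than exponential in the distance, so ${\cal D}\le{\rm const}\,M(L_0)/S$. On the other hand, Eqs.~(\ref{s2}) and (\ref{k0}) give $d\sigma_2/dT\ge{\rm const}\,V_0^2M(L_0)/S$ at $\varepsilon=0$. A nonzero $\varepsilon$ can be included in $U$. For small $|\varepsilon|+\|U\|+V_0$, the remainder (\ref{rem}) is less than half this lower bound. Finally, $c_0$ lies between two positive multiples of $M(L_0)/S$. Together with Eq.~(\ref{bound}), this proves Eq.~(\ref{two}).

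At higher doping $k(r)$ oscillates, and the sign of the anomaly depends on the shape of the correlator. Only from here on do we assume scaling. For $\alpha>0$, the leading temperature dependence of the position-averaged correlator is \cite{FL,OPE}
\begin{equation}
G(r,T)-G(r,T_c)\simeq-{\cal A}\,r^b\,[E(T)-E(T_c)]
\label{ope}
\end{equation}
at $n_i^{-1/2}\ll r\ll\xi$. Here $n_i=N/S$, $\xi\propto|T-T_c|^{-\nu}$ is the correlation length, and $b=(1-\alpha-2\beta)/\nu$. The constant ${\cal A}>0$ is the same on both sides of $T_c$. We take $0<b<1$; the exponents of Ref.~\cite{KCAF} give $b=8/15$.

For $n_i\gg|z|^2$ the sum over pairs becomes an integral, and we need
$\int r^bk\,d^2r=-2\pi b^2\int_0^\infty r^{b-1}Y\,dr$.
The Weber--Schafheitlin integral \cite{GR}, after a quadratic transformation, reads
\begin{align}
&\int_0^\infty r^{b-1}|K_n(e^{-i\vartheta}r)|^2dr
=N_b\Big(\frac b{b-2}\Big)^n{\cal F}_n,\nonumber\\
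&{\cal F}_n={}_2F_1\big(\tfrac b2+n,\tfrac b2-n;\tfrac{b+1}2;\sin^2\vartheta\big),
\nonumber
\end{align}
for $n=0,1$ and $b>2$, where $N_b=\int_0^\infty r^{b-1}K_0^2(r)\,dr$. The moments of $K_n^2(e^{-i\vartheta}r)$ follow by rescaling those at $\vartheta=0$. We insert these into Eq.~(\ref{Y}), using $2({\rm Im}\,g)^2=|g|^2-{\rm Re}\,g^2$ and the same identity for $\partial_rg$. Since $Y=O(\ln r)$ at small $r$, the sum continues analytically to $b>0$. With $\Delta_0=n_i\lambda a$, the result at order $V^2$ is
\begin{equation}
\frac{\sigma(T)-\sigma(T_c)}{E(T)-E(T_c)}\simeq
\frac{e^2{\cal A}\,b^2N_b\,\Delta_0^2}{\pi^2|z|^{b+2}}\,\Phi_b(\vartheta),
\label{amp}
\end{equation}
\begin{align}
\Phi_b={}&\frac{\frac b{b-2}[{\cal F}_1-\cos(b-2)\vartheta]-{\cal F}_0+\cos b\vartheta}{\sin^22\vartheta}\nonumber\\
&+\frac{\sin b\vartheta+\frac b2\sin(b+2)\vartheta}{\sin2\vartheta}.
\nonumber
\end{align}
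Its limits are
\begin{equation}
\Phi_b\simeq
\begin{cases}
\dfrac{b(b+2)^2}{4(b+1)},&\varepsilon\ll\Gamma,\\[3mm]
-\dfrac{\varepsilon^2}{2\Gamma^2}\,\dfrac{(1-b)\sin^2(\pi b/2)}{(2-b)\cos(\pi b/2)},&\varepsilon\gg\Gamma.
\end{cases}
\nonumber
\end{equation}
The first has the sign required by Eq.~(\ref{two}). The second reproduces the sign and density dependence found above $T_c$ in Ref.~\cite{KCAF}, and shows that $\rho$ continues to fall on cooling below $T_c$. In between, the anomaly reverses at a value of $\varepsilon/\Gamma$ that depends only on $b$. Abanin and Levitov \cite{AL} found a related reversal for uniform sublattice order of resonant scatterers, without critical fluctuations.

The kernel also explains what happens to the gap term. For $q,\Gamma\ll\varepsilon$, linearizing near the Fermi surface gives $\int_{\bf p}hh'\simeq[32\varepsilon^3\Gamma^2(q^2+4\Gamma^2)^{1/2}]^{-1}$, so that
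\begin{equation}
I(q)\simeq-\frac1{4\varepsilon\Gamma}
\Big[1+\frac{q^2\sqrt{q^2+4\Gamma^2}}{8\varepsilon^2\Gamma}\Big].
\label{small}
\end{equation}
The second term describes momentum relaxation by fluctuations. The first term, applied to the average gap $\bar\Delta$, gives $\delta\rho/\rho=\bar\Delta^2/\varepsilon^2\propto(T_c-T)^{2\beta}$, a contribution of the kind retained in Ref.~\cite{KCAF}. However, it gives the same weight to every fluctuation with $q\ll\varepsilon$. It therefore measures the mean square of the gap smoothed over a Fermi wavelength. Once $\xi\gg1/\varepsilon$, this quantity obeys Eq.~(\ref{ope}): the growth of $\bar\Delta^2$ is canceled by the loss of fluctuations.

A minimum of $\rho$ can still occur deeper in the ordered phase. For $\xi\ll1/\varepsilon$ the fluctuation spectrum is of order $\bar\Delta^2\xi^2$, which gives the estimate $\delta\rho/\rho\sim(\bar\Delta/\varepsilon)^2(1+{\rm const}\,\varepsilon^3\xi^2/\Gamma)$. Since $\bar\Delta\propto\xi^{-\beta/\nu}$, this has a smooth minimum at $\xi^2\sim\Gamma/\varepsilon^3$, provided that $\xi$ there exceeds the adatom spacing.

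In summary, the Kubo conductivity of graphene with ordering adatoms can be no more singular than their energy. The leading critical anomaly in Eq.~(\ref{amp}) measures $\alpha$ on both sides of $T_c$, rather than $\beta$ below it. Equations (\ref{main}), (\ref{rem}) and (\ref{two}) are exact inequalities for the model, with constants that we have not optimized, while Eq.~(\ref{amp}) relies on weak coupling and scaling. Our constant $K$ diverges as $\Gamma\to0$, and we make no claim about taking that limit before $T\to T_c$. Nor do we treat the redistribution of the electric field considered in Refs.~\cite{Timm,Maslov}, which lies outside Eq.~(\ref{kubo}). The proof of Eq.~(\ref{main}) needs only ferromagnetic Potts couplings and bounded, short-range adatom potentials. It therefore extends to the Potts models of adatoms on carbon sites and bonds \cite{Other}, with $1/4$ replacing $1/3$ in Eq.~(\ref{lemma}) when there are two colors.

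\begin{thebibliography}{99}
\bibitem{Trace} The $V=0$ part of Eq.~(\ref{kubo}) is understood per unit area and is independent of $T$. The rest consists of traces with five resolvents and one compactly supported factor $V$. These are finite by the estimates following Eq.~(\ref{loops}), with Schatten exponent 5.
\end{thebibliography}

\end{document}
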